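\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{theorem*}{Theorem}

\title{\bf Spiked instantons, monads and framed sheaves}
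\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Nekrasov's moduli space of spiked instantons is isomorphic to the
moduli space of framed pure two-dimensional sheaves on $(\PP^1)^4$, equivariantly
and compatibly with the symmetric obstruction theories. This is the main conjecture
of Arbesfeld, Kool and Lim on gauge origami. We deduce it from an ADHM construction
on $(\PP^1)^d$ which holds for every $d$ and every collection of coordinate subspaces
of dimension at least two. The construction is an equivalence of derived stacks,
it includes the unstable representations, and it identifies Serre duality with a
trace form on a finite-dimensional algebra.
\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

The ADHM quiver describes framed torsion-free sheaves on the projective plane
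\cite{Barth,Don,Nak}. Nekrasov \cite{Nek2,Nek3} introduced a four-dimensional
version of this quiver, with four loops and one framing node for each of the six
coordinate planes in $\C^4$. Its stable representations are called
\emph{spiked instantons}. They are thought of as instantons on the union of the
planes, but their definition is purely in terms of matrices. The purpose of this
paper is to prove that they are sheaves.

\paragraph{String theory motivations:}
Spiked instantons are bound states of pointlike branes with stacks of branes wrapped
on intersecting planes \cite{NP}. The loops $B_a$ of the quiver are the positions of
the pointlike branes, and the framing arrows $I_A,J_A$ are the open strings joining
them to the plane $A$. Equivariant integrals over the moduli space form the
\emph{gauge origami} partition function, from which one obtains $qq$-characters and
non-perturbative Dyson--Schwinger equations \cite{Nek3}. Since the branes sit in a
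Calabi--Yau fourfold, one expects this partition function to count coherent sheaves,
in the sense of Oh and Thomas \cite{OT}.

\paragraph{Content of the paper:}
Arbesfeld, Kool and Lim \cite{AKL} made this expectation precise. Let $X=(\PP^1)^4$,
let $D=X\setminus\C^4$, and let $S_A\subset X$ be the closure of the coordinate plane
labelled by a two-element subset $A\subset\{1,2,3,4\}$. They constructed the moduli
scheme $M_X(\vec r,n)$ of pure two-dimensional sheaves $E$ on $X$ with
\[
\ch(E)=\sum_Ar_A\ch(\cO_{S_A})-n[\mathrm{pt}]
\quad\text{and an isomorphism}\quad
E|_D\simeq\bigoplus_A\cO_{S_A\cap D}^{\oplus r_A}.
\]
They equipped both this scheme and the moduli scheme $M_Q(\vec r,n)$ of spiked
instantons with three-term symmetric obstruction theories. These are equivariant
for the torus $\mathbb T=\{t_1t_2t_3t_4=1\}\times(\C^*)^{\sum r_A}$. Our main result
is their Conjecture 1.4.

\begin{theorem*}
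For all $(\vec r,n)$ there is a $\mathbb T$-equivariant isomorphism of schemes
$M_Q(\vec r,n)\simeq M_X(\vec r,n)$ which intertwines the $\mathbb T$-equivariant
three-term symmetric obstruction theories.
\end{theorem*}

The isomorphism was established in \cite{AKL} on the locus where all $J_A$ vanish,
which contains the fixed locus of the framing torus. The virtual tangent characters
at the $\mathbb T$-fixed points were also matched there. The same paper reports that
Rennemo can construct a morphism $M_Q\to M_X$. For three-dimensional
Calabi--Yau geometries, quiver descriptions of extensions of divisors by points were
developed by Butson and Rap\v c\'ak \cite{BR}, including one for the quiver of
\cite{RSYZ}. The other cases known earlier are recalled in section \ref{sec4}.

In section \ref{sec1} we define the quiver in any dimension $d$, with a framing node
for each coordinate subspace of dimension at least two. We write its relations as
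the equation $x^2=0$ in a finite-dimensional graded algebra $\g$ with a trace form.

In section \ref{sec2} we let $\g$ act on a sum of Koszul complexes on $(\PP^1)^d$.
A solution $x$ deforms the differential and gives a monad. We then reconstruct $x$
from an arbitrary framed complex, using the sections of its universal extension
with prescribed poles at infinity. The outcome is the following

\begin{theorem*}
The derived stack of all representations of the quiver of dimension $n$ is
equivariantly equivalent to the derived stack of framed complexes $E$ on $(\PP^1)^d$
such that $R\Gamma(E(-D))\simeq\C^n[-1]$. Stable representations correspond to
framed sheaves.
\end{theorem*}

For the ordinary ADHM quiver, the idea that unstable data describe complexes goes
back to Drinfeld, see \cite{BFG}.

In section \ref{sec3} we show that Serre duality corresponds to the trace form
on $\g$, and we deduce the conjecture. Finally, section \ref{sec4} specializes the
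second theorem to other configurations of branes.

We work over $\C$. All tensor products of graded objects follow the Koszul sign rule.

\section{The spiked instantons quiver}\label{sec1}

\subsection{Representations and stability}

Fix $d\ge2$. We write $[d]=\{1,\dots,d\}$ and $\bar T=[d]\setminus T$, and we let
$\cS$ be the set of subsets $A\subseteq[d]$ with $|A|\ge2$. Fix a vector space $V$
of dimension $n$ and vector spaces $W_A$ of dimensions $r_A\ge0$, for $A\in\cS$.
A \emph{datum} consists of linear maps
\[
B_a\colon V\to V\ \ (a\in[d]),\qquad I_A\colon W_A\to V\ \ (A\in\cS),\qquad
J_A\colon V\to W_A\ \ (|A|=2).
\]
It is a \emph{representation} if it satisfies
\begin{equation}\label{adhm}
\begin{aligned}
[B_a,B_b]+I_AJ_A&=0\quad(A=\{a<b\}), &\qquad B_cI_A&=0\quad(c\notin A),\\
J_AI_{A'}&=0\quad(A\cap A'=\emptyset), & J_AB_c&=0\quad(c\notin A).
\end{aligned}
\end{equation}

\begin{definition}
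A datum is stable if no proper subspace of $V$ contains the images of all $I_A$
and is invariant under all $B_a$.
\end{definition}

The group $G=GL(V)$ acts freely on the stable data, and the quotient is a smooth
quasi-projective variety $\mathcal A$ \cite{King}. The equations \eqref{adhm} cut
out a closed subscheme $M_Q(\vec r,n)\subseteq\mathcal A$. We call \emph{the origami
case} the one where $d=4$ and $r_A=0$ for $|A|>2$. In that case \eqref{adhm} are
the equations of \cite{AKL}, and $M_Q(\vec r,n)$ is the moduli space of spiked instantons.

The group $\mathbb G=(\C^*)^d\times\prod_AGL(W_A)$ acts on data by
\[
(t,h)\cdot(B_a,I_A,J_{\{a,b\}})=(t_aB_a,\ I_Ah_A^{-1},\ t_at_b\,h_{\{a,b\}}J_{\{a,b\}}).
\]
In the origami case it contains $\mathbb T$. We put $H=G\times\mathbb G$.

\subsection{A graded algebra with a trace form}

Let $U=\bigoplus_{A\in\cS\cup\{\emptyset\}}U_A$, where $U_A=W_A$ is placed in degree
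$0$ for $A\in\cS$, and $U_\emptyset=V$ is placed in degree $1$. Let $\Lambda$ be the
exterior algebra on generators $\partial_1,\dots,\partial_d$ of degree $1$. We write
$\partial_T$ for the product of the $\partial_a$, $a\in T$, in increasing order, and
$f\partial_T$ for $f\otimes\partial_T\in\End(U)\otimes\Lambda$.

Let $\mathfrak p\subseteq\End(U)\otimes\Lambda$ be spanned by the elements
$f\partial_T$ with $f\in\Hom(U_A,U_{A'})$ and $A'\subseteq T$. Let
$\mathfrak n\subseteq\mathfrak p$ be spanned by those which also satisfy
$T\cap A\neq\emptyset$. Then $\mathfrak p$ is closed under products,
$\mathfrak p\mathfrak n\subseteq\mathfrak n$, and $\mathfrak n\mathfrak p=0$. So
\begin{equation}\label{defg}
\g=\mathfrak p/\mathfrak n=\bigoplus_{A,A'}\ \bigoplus_{A'\subseteq T\subseteq\bar A}
\Hom(U_A,U_{A'})\,\partial_T
\end{equation}
is a graded associative algebra, in general without unit. It lives in degrees
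$0,\dots,d$, with $\g^0=\End(V)$ and $\g^d=\End(V)\partial_{[d]}$. The group $H$ acts
on $\g$ by conjugation on $\End(U)$ and by $\partial_a\mapsto t_a\partial_a$.
The one-parameter subgroup
\begin{equation}\label{scaling}
\lambda\longmapsto\big(\lambda\,1_V,\ (\lambda,\dots,\lambda),\ 1\big)\in H
\end{equation}
acts on $\g^p$ with weight $p$.

The space $\g^1$ is the space of data, through
\[
x=-\sum_aB_a\partial_a+\sum_AI_A+\sum_{|A|=2}J_A\partial_A .
\]
Multiplying out gives
\begin{equation}\label{square}
\begin{split}
x^2={}&\sum_{A=\{a<b\}}\big([B_a,B_b]+I_AJ_A\big)\partial_A+\sum_{c\notin A}B_cI_A\,\partial_c\\
&-\sum_{c\notin A}J_AB_c\,\partial_A\partial_c+\sum_{A\cap A'=\emptyset}J_AI_{A'}\,\partial_A .
\end{split}
\end{equation}
Thus \eqref{adhm} is the equation $x^2=0$. We denote by $Y\subseteq\g^1$ the affine
scheme which it defines.

Define $\Tr$ on $\End(U)\otimes\Lambda$ by letting $\Tr(f\partial_T)$ be the
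supertrace of $f$ if $T=[d]$, and zero otherwise. It vanishes on graded commutators.
Since $\mathfrak n\mathfrak p=0$, the form $\langle y,y'\rangle=\Tr(yy')$ on
$\mathfrak p$ descends to $\g$. It pairs $\g^p$ with $\g^{d-p}$, it is graded
symmetric, and it is \emph{associative}, meaning
$\langle y_1y_2,y_3\rangle=\langle y_1,y_2y_3\rangle$.

\begin{lemma}\label{lem:form}
The form $\langle-,-\rangle$ is non-degenerate. If $V\ne0$, every graded symmetric
associative form which pairs $\g^p$ with $\g^{d-p}$ is a multiple of it.
\end{lemma}

\begin{proof}
The conditions $A'\subseteq T\subseteq\bar A$ and $A\subseteq\bar T\subseteq\overline{A'}$
are equivalent. Hence each summand of \eqref{defg} is paired perfectly with exactly
one summand.

Let $\beta$ be another such form and put $e_V=1_V\in\g^0$. Every $f\colon U_A\to U_{A'}$
is a sum of maps $f_1f_2$ which factor through $V$, and
$f_1f_2\partial_T=\pm(f_1\partial_T)e_Vf_2$. So $\g$ is spanned by products $y_1e_Vy_2$.
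We have $\beta(y_1e_Vy_2,y_3)=\pm\beta(y_2y_3y_1,e_V)$, with a sign depending only on
the degrees. Therefore $\beta$ is determined by the functional $\ell=\beta(-,e_V)$ on
$\g^d\simeq\End(V)$. For $g\in\g^0$ and $y\in\g^d$ we have
$\ell(yg)=\beta(y,g)=\beta(g,y)=\ell(gy)$, so $\ell$ is a multiple of the trace.
\end{proof}

\subsection{The derived moduli space}

We use the derived scheme of Maurer--Cartan elements, as in \cite{BCHR}. Let
$\mathsf R=\Sym\big((\g^{\ge1}[1])^*\big)$, with generators in degrees $\le0$. Let
$\mathbf x\in\mathsf R\otimes\g^{\ge1}$ be the tautological element of degree $1$.
The differential $\mathrm d_{\mathsf R}$ is defined by
$\mathrm d_{\mathsf R}\mathbf x+\mathbf x^2=0$. Put
\[
\mathbf Y=\Spec\mathsf R,\qquad\mathbf Q_n=[\mathbf Y/G].
\]
The classical truncation of $\mathbf Y$ is $Y$. The tangent complex of $\mathbf Q_n$,
pulled back to $Y$, is $\g_Y[1]$, where
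\[
\g_Y=\big(\g\otimes\cO_Y,\ [x,-]\big).
\]
The stable locus $\mathbf Q_n^{\rm st}$ is a derived enhancement of $M_Q(\vec r,n)$.

Call a bounded complex of $H$-equivariant bundles on $Y$ \emph{linear} if its term of
degree $p$ is $N^p\otimes\cO_Y$, with $N^p$ an $H$-module on which \eqref{scaling}
has weight $p$. The complexes $\g_Y$ and $\g_Y\otimes\g_Y$ are linear. The next lemma
will reduce two comparisons to the zero representation.

\begin{lemma}\label{lem:rigid}
A morphism between linear complexes in the $H$-equivariant derived category of $Y$
is determined by its restriction to the point $0\in Y$.
\end{lemma}

\begin{proof}
Since $Y$ is affine and $H$ is reductive, the terms are projective objects. So the
morphism is represented by an equivariant chain map. An equivariant map from a term
of degree $p$ to a term of degree $p'$ is a homogeneous polynomial of degree $p'-p$
in $x$. Hence the components of the chain map are constant, and the differentials
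vanish at $0$. The components can therefore be read off from the map on cohomology at $0$.
\end{proof}

\subsection{The symmetric obstruction theory}\label{sec:sot}

Let $d=4$. The representation $\g^2$ of $G$ defines a vector bundle $\mathcal E$ on
$\mathcal A$, with a non-degenerate quadratic form $\langle-,-\rangle$ and a section
$s=x^2$. The section is isotropic, since $\Tr(x^4)=0$ for $x$ of odd degree. Let
$\mathcal I$ be the ideal of its zero scheme $M=M_Q(\vec r,n)$. The standard symmetric
obstruction theory attached to $(\mathcal E,s)$ is the self-dual complex
\begin{equation}\label{three}
\big[T_{\mathcal A}\xrightarrow{\ \mathrm ds\ }\mathcal E\simeq\mathcal E^*
\xrightarrow{\ \mathrm ds^*\ }\Omega_{\mathcal A}\big]\big|_M
\ \longrightarrow\ \big[\mathcal I/\mathcal I^2\to\Omega_{\mathcal A}|_M\big]
=\tau^{\ge-1}\mathbb L_M ,
\end{equation}
where the map is $s^*$ in degree $-1$ and the identity in degree $0$.

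In the origami case this is the obstruction theory of \cite{AKL}. Indeed, by
\eqref{square} the bundle and the section are the ones defined by \eqref{adhm}, up to
the signs of some summands. The quadratic form is a combination of the trace pairings
between summands of opposite $\mathbb T$-weight. Its value on $s$ is
\[
\sum_{\{A,\bar A\}}\Big(\alpha_A\tr(\mu_A\mu_{\bar A})+\beta_A\tr(J_AI_{\bar A}J_{\bar A}I_A)\Big)
+\sum_{A,\ c\notin A}\gamma_{A,c}\tr(J_AB_{c'}B_cI_A),
\]
where $\mu_{\{a<b\}}=[B_a,B_b]+I_{\{a,b\}}J_{\{a,b\}}$ and $\bar A=\{c,c'\}$. The
requirement that this vanish identically fixes the coefficients up to a common factor.
The cyclic words $B_1B_2B_3B_4$ and $B_1B_2B_4B_3$ give
$\alpha_{12}=\alpha_{14}=-\alpha_{13}$, and the words containing $I_A$ express
$\beta_A$ and $\gamma_{A,c}$ in terms of $\alpha_A$. The common factor will play no role.

\begin{proposition}\label{prop:sot}
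The obstruction theory $\mathbb L_{\mathbf Q_n^{\rm st}}|_M\to\tau^{\ge-1}\mathbb L_M$,
with the symmetric form induced by $\langle-,-\rangle$, is equivariantly isomorphic
to \eqref{three}.
\end{proposition}

\begin{proof}
On the stable locus $\g^0\to\g^1$ is an injection of bundles with cokernel
$T_{\mathcal A}$. Dually, $\g^3\to\g^4$ is surjective, and the form identifies its
kernel with $\Omega_{\mathcal A}$. So $\g_Y[1]$ is quasi-isomorphic to its subquotient
$[T_{\mathcal A}\to\mathcal E\to\Omega_{\mathcal A}]$, compatibly with the forms. The
first map is $[x,-]=\mathrm ds$, and the second is its adjoint by associativity.

The subalgebra of $\mathsf R$ generated in degrees $0$ and $-1$ is the Koszul algebra
of $s$. Hence the obstruction theory agrees with \eqref{three} on the subcomplex
$[\mathcal E^*\to\Omega_{\mathcal A}]|_M$. The quotient by this subcomplex is
$T_{\mathcal A}|_M[2]$, which has no nonzero morphism to $\tau^{\ge-1}\mathbb L_M$.
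So the two maps agree.
\end{proof}

\section{Framed sheaves on \texorpdfstring{$(\PP^1)^d$}{(P1)d}}\label{sec2}

\subsection{The moduli space}

Let $X=(\PP^1)^d$, with affine coordinates $z_1,\dots,z_d$. Put $D_a=\{z_a=\infty\}$,
$D_T=\sum_{a\in T}D_a$ and $D=D_{[d]}$. We regard $\cO(\sum m_aD_a)$ as a sheaf of
rational functions, so that $1$ and $z_a$ form a basis of $H^0(\cO(D_a))$. The divisor
$D$ is ample, and we will often use the consequence that a closed subset of $X$ disjoint
from $D$ is finite. Put
\[
S_A=\{z_c=0\text{ for all }c\notin A\},\qquad
F=\bigoplus_{A\in\cS}W_A\otimes\cO_{S_A\cap D}.
\]
The sheaf $F$ is a perfect complex on $D$. From the K\"unneth formula on $S_A$ and
the assumption $|A|\ge2$ we get
\begin{equation}\label{cohF}
H^i(F(kD))=0\quad(i>0,\ k\ge0),\qquad H^0(F(kD))=0\quad(k<0).
\end{equation}
From now on restrictions to $D$ are derived.

\begin{definition}
A framed complex is a perfect complex $E$ on $X$ with an isomorphism
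$\phi\colon E|_D\simeq F$. It is a framed sheaf if $E$ is a coherent sheaf with no
nonzero subsheaf of dimension zero.
\end{definition}

By adjunction we also view $\phi$ as a morphism $E\to F$ on $X$, with fibre $E(-D)$.
By Nakayama's lemma, the sheaves $\cH^i(E)$ with $i\ne0$ vanish near $D$, so they have
finite support. The local equations of $D$ act injectively on $\cH^0(E)$.

Framed complexes form the derived stack
$\mathbf{Fr}=\mathbf{Perf}(X)\times_{\mathbf{Perf}(D)}\{F\}$, studied in \cite{Spa}.
It is locally geometric and locally of finite presentation. Indeed, $\mathbf{Perf}(X)$
has these properties \cite{TVa}, and $\mathbf{Fr}$ is open in the total space of the
perfect complex $R\Hom_D(E|_D,F)$ over it. The tangent complex of $\mathbf{Fr}$ is
$R\Hom(E,E(-D))[1]$. The group $\mathbb G$ acts on $\mathbf{Fr}$ by scaling the
coordinates and changing the framing. We consider the open substacks
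\[
\mathbf M_n\subseteq\mathbf P_n\subseteq\mathbf{Fr},
\]
where $\mathbf P_n$ is defined by $R\Gamma(E(-D))\simeq\C^n[-1]$, and $\mathbf M_n$ by
the further condition that $\cH^i(E)=0$ for $i>0$.

\begin{lemma}\label{lem:sheaves}
The $\C$-points of $\mathbf M_n$ are the framed sheaves with $\chi(E(-D))=-n$. If
$r_A=0$ for $|A|>2$, framed sheaves are the same as pure two-dimensional sheaves with
an isomorphism $E/E(-D)\simeq F$.
\end{lemma}

\begin{proof}
Let $E$ be a framed sheaf. By \eqref{cohF}, a section of $E(-D)$ comes from $E(-kD)$
for every $k$. By Krull's theorem it vanishes near $D$. Its support is then finite, so
it is zero. For $i\ge2$ and $k\ge0$, \eqref{cohF} shows that $H^i(E((k-1)D))$ injects
into $H^i(E(kD))$. Hence $H^i(E(-D))=0$ by Serre vanishing, and $E$ lies in $\mathbf M_n$
with $n=-\chi(E(-D))$.

Conversely let $E\in\mathbf M_n$. The complex $\tau^{<0}E$ has finite support, and its
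hypercohomology in negative degrees is that of $E(-D)$, which is zero. So $E$ is a sheaf.
It has no subsheaf of dimension zero because $H^0(E(-D))=0$.

For the last claim, note that $F$ is pure of dimension one. If $E$ is pure of dimension
two and its ordinary restriction to $D$ is $F$, then no component of its support lies
in $D$. So the ordinary restriction is the derived one, and $E$ is a framed sheaf.
Conversely, a framed sheaf $E$ has dimension at most two, since $D$ is ample. Let $E_1$
be its largest subsheaf of dimension at most one. The equations of $D$ act injectively
on $E_1$ and on $E/E_1$. So $E_1|_D$ is a subsheaf of $F$ with finite support, and it
vanishes. Then $E_1$ has finite support, so $E_1=0$.
\end{proof}

\subsection{The monad of a representation}

Let $\theta_1,\dots,\theta_d$ be anticommuting variables of degree $-1$, and let
$\partial_a$ act as $\partial/\partial\theta_a$. For $A\in\cS\cup\{\emptyset\}$ consider
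the Koszul complex
\[
K_A=\bigoplus_{T\subseteq\bar A}\cO(-D_T)\,\theta_T,\qquad\delta=\sum_az_a\partial_a .
\]
It is a subcomplex of $K_\emptyset$, and it resolves $\cO_{S_A}$. Here $S_\emptyset$ is
the origin. Define
\[
C=\bigoplus_AU_A\otimes K_A\ \supseteq\ C'=\bigoplus_AU_A\otimes K_A(-D_A).
\]
If $A'\subseteq T$, the operator $\partial_T$ maps $K_\emptyset$ into $K_{A'}(-D_T)$.
If $T\cap A\ne\emptyset$, it kills $K_A$. Therefore $\g$ acts on $C$, the action
graded-commutes with $\delta$, and
\begin{equation}\label{gC}
\g\cdot C\subseteq C'.
\end{equation}
For $x\in\g^1$ put $\delta_x=\delta+x$, so that $\delta_x^2=x^2$. If $x^2=0$, we obtain
complexes $C'_x\subseteq C_x$, and we call $C_x$ the \emph{monad} of $x$. Its last two
terms are
\[
C^0=\bigoplus_aV\otimes\cO(-D_a)\,\theta_a\ \oplus\bigoplus_{A\in\cS}W_A\otimes\cO,
\qquad C^1=V\otimes\cO .
\]
For $v\in V$, $w\in W_A$, $a<b$ and $c\notin A$ we have
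\begin{equation}\label{low}
\begin{aligned}
\delta_x(v\theta_a)&=(B_a-z_a)v,\qquad\qquad\delta_x(w)=I_Aw,\\
\delta_x(v\theta_a\theta_b)&=(B_a-z_a)v\,\theta_b-(B_b-z_b)v\,\theta_a-J_{\{a,b\}}v,\\
\delta_x(w\theta_c)&=z_cw+(I_Aw)\,\theta_c .
\end{aligned}
\end{equation}

By \eqref{gC}, the differential of $C_x/C'_x$ does not depend on $x$. This complex is
$\bigoplus_{A\in\cS}W_A\otimes K_A|_{D_A}$, a resolution of $F$. We get a morphism
\[
\phi_x\colon C_x|_D=C_x/C_x(-D)\longrightarrow C_x/C'_x\longrightarrow F .
\]

All of this makes sense over $\mathbf Y$. The universal monad is
$\mathbf C=(\mathsf R\otimes C,\ \mathrm d_{\mathsf R}+\delta+\mathbf x)$. It is perfect
on $X\times\mathbf Y$, because the filtration by the degree in $C$ is finite and
preserved by the differential. We let $H$ act so that $\theta_a$ transforms as the
function $z_a$. Then $\mathbf C$ and the morphism $\mathbf C|_D\to\mathsf R\otimes F$
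are $H$-equivariant.

\begin{proposition}\label{prop:framing}
The inclusion $C_x(-D)\subseteq C'_x$ is a quasi-isomorphism, so that $\phi_x$ is a
framing. The same holds for the universal monad. Moreover $R\Gamma(C_x(-D))=V[-1]$.
\end{proposition}

\begin{proof}
For $0\le k\le d$ put $C_{(k)}=\bigoplus_AU_A\otimes K_A(-D_{A\cup[k]})$. These are
subcomplexes, with $C_{(0)}=C'$ and $C_{(d)}=C(-D)$. The quotient $C_{(k-1)}/C_{(k)}$
is supported on $D_k$, and it involves only the summands with $k\notin A$. On it,
every $f\partial_T$ with $k\in T$ acts by zero. The operator $z_k^{-1}\theta_k$ is
defined near $D_k$ and preserves $K_A$ for $k\notin A$. It graded-commutes with every
$f\partial_T$ such that $k\notin T$, and its anticommutator with $\delta$ is the identity.
So it is a contracting homotopy of $C_{(k-1)}/C_{(k)}$. This argument applies without
change over $\mathsf R$.

The terms of $C'$ are sums of line bundles $\cO(-D_T)$. These have no cohomology unless
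$T=\emptyset$, and $T=\emptyset$ occurs only in $C^1=V\otimes\cO$. This gives the last claim.
\end{proof}

The universal monad therefore defines a $\mathbb G$-equivariant morphism
\[
\Phi\colon\mathbf Q_n\longrightarrow\mathbf P_n .
\]

\subsection{Morphisms and deformations of monads}

For two representations $x,x'$, let $\g_{x,x'}$ be $\g$ with the differential
$y\mapsto x'y-(-1)^{\deg y}yx$. By \eqref{gC} there is a chain map
\[
\iota\colon\g_{x,x'}\longrightarrow\Hom^\bullet(C_x,C'_{x'}).
\]

\begin{proposition}\label{prop:ext}
The target of $\iota$ computes $R\Hom(C_x,C_{x'}(-D))$, and $\iota$ is a
quasi-isomorphism. The same holds for families of representations over any
commutative $\C$-algebra.
\end{proposition}

\begin{proof}
The terms of $C$ and $C'$ are sums of line bundles $\cO(-D_T)$, between which there are
no higher $\Ext$ groups. With Proposition \ref{prop:framing} this gives the first claim.

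Suppose that $x=x'=0$. The complex $\Hom^\bullet(K_A,K_{A'}(-D_{A'}))$ is a tensor
product of complexes indexed by $a\in[d]$. With $k=[\cO(-1)\xrightarrow{z}\cO]$ on $\PP^1$,
the factors are as follows.
\[
\begin{array}{c|c|c}
\text{position of }a&\text{factor}&\text{basis of cohomology}\\\hline
a\in A\cap A'&\Hom^\bullet(\cO,\cO(-1))&\text{none}\\
a\in A\setminus A'&\Hom^\bullet(\cO,k)&1\\
a\in A'\setminus A&\Hom^\bullet(k,\cO(-1))&\partial_a\\
a\notin A\cup A'&\Hom^\bullet(k,k)&1,\ \partial_a
\end{array}
\]
So the classes $\partial_T$ with $A'\subseteq T\subseteq\bar A$ form a basis of the
cohomology, in agreement with \eqref{defg}.

In general, the entries of an element of $\Hom^\bullet(C,C')$ are polynomials in $z$.
Give a homogeneous element the weight equal to its cohomological degree minus its
degree in $z$. Then $\delta$ has weight $0$, and $\g^p$ has weight $p$. The weight defines
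finite decreasing filtrations on the source and the target of $\iota$. The associated
graded map is $\iota$ for $x=x'=0$, which is a quasi-isomorphism.
\end{proof}

\begin{corollary}\label{cor:ff}
The morphism $\Phi$ is fully faithful on $\C$-points.
\end{corollary}

\begin{proof}
Let $e$ be the projection of $C$ onto the summands with $A\ne\emptyset$. It commutes
with $\delta$, and $x'e-ex\in\g^1$. So $\g_{x,x'}\oplus\C e$ is a subcomplex of
$\Hom^\bullet(C_x,C_{x'})$. The exact sequence
$0\to\g_{x,x'}\to\g_{x,x'}\oplus\C e\to\C e\to0$ maps to the triangle
\[
R\Hom(C_x,C'_{x'})\longrightarrow R\Hom(C_x,C_{x'})\longrightarrow R\Hom(C_x,F),
\]
and $e$ is sent to $\phi_x$. By Proposition \ref{prop:ext} the right-hand square is
homotopy cartesian. Since $\g$ lives in degrees $\ge0$, the space of morphisms
$C_x\to C_{x'}$ over $F$ is the discrete set
\[
\{\,e+g\ :\ g\in\End(V),\ x'(e+g)=(e+g)x\,\}.
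\]
The morphism $e+g$ acts on $H^1(C_x(-D))=V$ by $g$. So it is an isomorphism exactly
when $g\in G$, and in that case the equation says that $x'=g\cdot x$.
\end{proof}

\begin{proposition}\label{prop:tangent}
Over $Y$, the differential of $\Phi$ is $\iota[1]$, as a morphism in the $H$-equivariant
derived category. In particular $\Phi$ is \'etale.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:ext} we may form the endomorphism
$\iota^{-1}\circ\mathrm d\Phi[-1]$ of $\g_Y$. By Lemma \ref{lem:rigid} it is enough to
show that it is the identity at $x=0$.

For $p\ge1$, the tangent vector $y\in\g^p$ is the point $\epsilon y$ of $\mathbf Y$ over
$\C[\epsilon]/\epsilon^2$, where $\deg\epsilon=1-p$. Its image is the complex
$(C[\epsilon],\delta+\epsilon y)$ together with the constant morphism to $F[\epsilon]$.
The fibre of $C_0\to F$ is $C'_0$, and the Kodaira--Spencer class of this framed
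deformation is $y\colon C_0\to C'_0[p]$. For $p=0$, the tangent vector $y$ is the
automorphism $1+\epsilon y$ of $V$. It is sent to the framed automorphism $1+\epsilon y$
of $C_0$, whose class is again $y$.
\end{proof}

\subsection{The representation of a framed complex}

We now prove that every framed complex in $\mathbf P_n$ comes from a monad. No assumption
on its support is needed.

\begin{proposition}\label{prop:surj}
Every $\C$-point $(E,\phi)$ of $\mathbf P_n$ is isomorphic to $(C_x,\phi_x)$ for some
representation $x$.
\end{proposition}

\begin{proof}
{\bf Step 1: the universal extension.}
Identify $H^1(E(-D))$ with $V$, and let $\cN$ be the cone of the canonical morphism
$V\otimes\cO[-1]\to E(-D)$. We have a triangle
\[
E(-D)\longrightarrow\cN\xrightarrow{\ \pi\ }V\otimes\cO,\qquad R\Gamma(\cN)=0 .
\]
The restriction $\cN|_D$ is a sheaf, being an extension of $V\otimes\cO_D$ by $F(-D)$.
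By \eqref{cohF}, the sheaf $\cN(kD)|_D$ has no higher cohomology for $k\ge1$. Induction
on $k$ gives $H^i(\cN(kD))=0$ for $i\ne0$ and $k\ge0$. Taking $k$ large, we conclude that
$\cN$ is a sheaf.

Since $\cN|_D$ is also a sheaf, the equations of $D$ act injectively on $\cN$. We may thus
regard all sections of the sheaves $\cN(\sum m_aD_a)$ as elements of the
$\C[z]$-module $\Gamma(\C^d,\cN)$. Near $D$ the map $\pi$ is surjective, with kernel $E(-D)$.

\medskip
{\bf Step 2: sections with prescribed poles.}
For $T\subseteq[d]$, let $\cN_T\subseteq\cN(D_T)$ be the preimage of $V\otimes\cO$ under
$\pi$. The framing identifies $\cN_{[d]}/\cN=E/E(-D)$ with $F$. Under this identification
\[
\cN_T/\cN=E(-D_{\bar T})/E(-D)=\bigoplus_{A\in\cS}W_A\otimes
\big(\cO_{S_A}(-D_{\bar T})/\cO_{S_A}(-D)\big).
\]
The sheaves $\cN$ and $\cO_{S_A}(-D)$ have no cohomology. Neither does
$\cO_{S_A}(-D_{\bar T})$, unless $A\subseteq T$, in which case it is $\cO_{S_A}$. Hence
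\begin{equation}\label{NT}
R\Gamma(\cN_T)=\bigoplus_{A\subseteq T}W_A ,
\end{equation}
compatibly with inclusions of subsets $T$. Let $\tau\colon\bigoplus_AW_A\to H^0(\cN_{[d]})$
be the resulting isomorphism. We will use \eqref{NT} in the following form:
\begin{equation}\label{star}
\text{if }\sigma\in H^0(\cN(D_T))\text{ and }\pi(\sigma)\text{ is constant, then }
\sigma\in\tau\Big(\bigoplus_{A\subseteq T}W_A\Big).
\end{equation}

\medskip
{\bf Step 3: the linear maps.}
Define $I_A$ to be the restriction of $\pi\tau$ to $W_A$.

By \eqref{NT} we have $R\Gamma(\cN_{\{a\}})=0$. Also
$\cN(D_a)/\cN_{\{a\}}=V\otimes(\cO(D_a)/\cO)$. So a section $\sigma$ of $\cN(D_a)$ is
determined by the coefficient of $z_a$ in $\pi(\sigma)$, and this coefficient is arbitrary.
There are thus unique linear maps $\sigma_a\colon V\to H^0(\cN(D_a))$ and $B_a\in\End(V)$
such that
\[
\pi(\sigma_a(v))=(B_a-z_a)v .
\]
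Extend $\sigma_a$ linearly over $\C[z]$. For $a<b$, the element
$\sigma_b((B_a-z_a)v)-\sigma_a((B_b-z_b)v)$ is a section of $\cN(D_a+D_b)$. Its image
under $\pi$ is the constant $[B_b,B_a]v$. By \eqref{star} there is a unique linear map
$J_{\{a,b\}}\colon V\to W_{\{a,b\}}$ with
\begin{equation}\label{rel1}
\sigma_b((B_a-z_a)v)-\sigma_a((B_b-z_b)v)=\tau(J_{\{a,b\}}v).
\end{equation}
This defines a datum $x\in\g^1$.

Now let $w\in W_A$ and $c\notin A$. The image of $\tau(w)$ in $\cN_{[d]}/\cN=F$ lies in the
summand $W_A\otimes\cO_{S_A\cap D}$, which is killed by $z_c$. So $z_c\tau(w)$ is a section
of $\cN(D_c)$. The section $z_c\tau(w)+\sigma_c(I_Aw)$ of $\cN(D_c)$ has constant image
$B_cI_Aw$ under $\pi$. By \eqref{star} with $T=\{c\}$,
\begin{equation}\label{rel2}
z_c\tau(w)+\sigma_c(I_Aw)=0 .
\end{equation}

\medskip
{\bf Step 4: the equations.}
Define $\psi\colon C^0\to\cN_{[d]}$ by $\psi(v\theta_a)=\sigma_a(v)$ and $\psi(w)=\tau(w)$.
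Comparing \eqref{low} with \eqref{rel1} and \eqref{rel2}, we find
\[
\pi\psi=\delta_x\ \text{ on }C^0,\qquad\psi\delta_x=0\ \text{ on }C^{-1}.
\]
Hence $x^2=\delta_x^2$ vanishes on $C^{-1}$. This says that the first two sums in
\eqref{square} are zero. Next, $\psi x^2=(\psi\delta_x)\delta_x$ vanishes on $C^{-2}$. The
remaining two sums in \eqref{square} send the generators $v\theta_a\theta_b\theta_c$ and
$w\theta_a\theta_b$ of $C^{-2}$ to constant vectors in $\bigoplus_AW_A$, on which $\psi=\tau$
is injective. So these vectors vanish. Their components are, up to sign, the values of
$J_AB_c$ and $J_AI_{A'}$. Therefore $x^2=0$.

\medskip
{\bf Step 5: comparison with the monad.}
The complex $[\cN\to V\otimes\cO]$, in degrees $0$ and $1$, represents $E(-D)$. The complex
$[\cN_{[d]}\to V\otimes\cO]$ represents $E$, because it is a subcomplex of
$[\cN(D)\to V\otimes\cO(D)]$ with acyclic quotient. The quotient of the second complex by the
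first is $F$, and the quotient map represents $\phi$.

By Step 4, the map $\psi$ and the identity of $V\otimes\cO$ form a chain map
$\Psi\colon C_x\to[\cN_{[d]}\to V\otimes\cO]$. Since $\tau(W_A)\subseteq H^0(\cN(D_A))$, it
restricts to a chain map $\Psi'\colon C'_x\to[\cN\to V\otimes\cO]$. On the quotients it
induces the resolution $C_x/C'_x\to F$.

It follows that $\Psi$ is compatible with the framings, and that $\Psi$ and $\Psi'$ have the
same cone $Z$. By the first fact $Z|_D=0$, so $Z$ has finite support. The map $\Psi'$ induces
the identity of $V[-1]$ on hypercohomology, so $R\Gamma(Z)=0$. Hence $Z=0$.
\end{proof}

\subsection{The ADHM correspondence}

\begin{theorem}\label{thm:main}
For all $d\ge2$, $\vec r$ and $n$, the morphism $\Phi\colon\mathbf Q_n\to\mathbf P_n$ is a
$\mathbb G$-equivariant equivalence of derived stacks. It restricts to an equivalence
$\mathbf Q_n^{\rm st}\simeq\mathbf M_n$.
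\end{theorem}

\begin{proof}
By Proposition \ref{prop:tangent} the morphism is \'etale. By Corollary \ref{cor:ff} and
Proposition \ref{prop:surj} it is an equivalence on $\C$-points. In particular the classical
truncations are Artin $1$-stacks, locally of finite type. The map between them is \'etale,
bijective on isomorphism classes of $\C$-points, and bijective on automorphism groups. So it is
an isomorphism. An \'etale morphism of derived stacks which is an isomorphism on truncations is
an equivalence \cite[\S2.2.2]{TVe}.

It remains to prove that $x$ is stable if and only if $\cH^1(C_x)=0$. This sheaf vanishes near
$D$. By \eqref{low}, its fibre at $z\in\C^d$ is dual to the space of $\ell\in V^*$ such that
$\ell B_a=z_a\ell$ and $\ell I_A=0$ for all $a$ and $A$. The kernel of a nonzero such $\ell$
violates stability. Conversely, suppose that a proper subspace $V'$ violates stability. By the
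first equation in \eqref{adhm}, the $B_a$ commute on $V/V'$. A common eigenvector in $(V/V')^*$
gives a nonzero $\ell$.
\end{proof}

\section{Virtual invariants}\label{sec3}

\subsection{Serre duality and the trace form}

The form $\mathrm dz_1\wedge\dots\wedge\mathrm dz_d$ identifies $\cO(-2D)$ with the canonical
bundle of $X$. Composition and the trace give a pairing
\begin{equation}\label{serre}
\beta\colon R\Hom(E,E(-D))^{\otimes2}\longrightarrow R\Hom(E,E(-2D))
\longrightarrow H^d(X,\cO(-2D))[-d]
\end{equation}
on the shifted tangent complex of $\mathbf{Fr}$. It is graded symmetric, and it is
non-degenerate by Serre duality. The line $H^d(X,\cO(-2D))$ is spanned by the \v Cech class of
$(z_1\cdots z_d)^{-1}$. This class transforms under $\mathbb G$ in the same way as
$\partial_{[d]}$. We use it to identify the targets of $\beta$ and $\langle-,-\rangle$.

\begin{theorem}\label{thm:serre}
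There is a constant $c\ne0$ such that $\Phi^*\beta=c\,\langle-,-\rangle$, as pairings on $\g_Y$
in the $H$-equivariant derived category.
\end{theorem}

\begin{proof}
Both sides are morphisms between linear complexes. By Lemma \ref{lem:rigid} it is enough to
compare them at $x=0$. Put $E=C_0$, and let $j\colon E(-D)\to E$ be the natural map. By
Propositions \ref{prop:ext} and \ref{prop:tangent}, the differential of $\Phi$ identifies $\g$
with $\Ext^*(E,E(-D))$. The product of $\g$ becomes $y_1y_2=y_1\circ j\circ y_2$.

The pairing $\beta(y_1,y_2)$ is the trace of $y_1(-D)\circ y_2$. It is associative, because
$j(-D)\circ y_2(-D)=y_2\circ j$ by naturality of $j$. If $V\ne0$, Lemma \ref{lem:form} shows
that $\beta=c\,\langle-,-\rangle$, and $c\ne0$ because $\beta$ is non-degenerate. If $V=0$, the
complex $C_0$ is a direct summand of the one for $V=\C$. Both pairings are obtained by
restriction from that case.
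\end{proof}

\subsection{The gauge origami partition function}

We now consider the origami case. The obstruction theory of $M_X(\vec r,n)$ in
\cite[Theorem 1.3]{AKL} is the one induced by its derived enhancement, an open substack of
$\mathbf{Fr}$. Its symmetric form is \eqref{serre}. This depends on an identification
$K_X\simeq\cO(-2D)$, which is unique up to a scalar.

\begin{theorem}\label{thm:conj}
In the origami case there is a $\mathbb T$-equivariant isomorphism
$M_Q(\vec r,n)\simeq M_X(\vec r,n)$ which intertwines the $\mathbb T$-equivariant three-term
symmetric obstruction theories.
\end{theorem}

\begin{proof}
The monad has Chern character $\sum_Ar_A\ch(\cO_{S_A})-n[\mathrm{pt}]$. Conversely, a sheaf
with this Chern character has $\chi(E(-D))=-n$. By Lemma \ref{lem:sheaves} and Theorem
\ref{thm:main}, the points of $\mathbf M_n$ are therefore those of $M_X(\vec r,n)$. A perfect
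family of complexes whose fibres are sheaves is a flat family of sheaves. So $\mathbf M_n$ is
the derived enhancement of $M_X(\vec r,n)$.

The equivalence $\mathbf Q_n^{\rm st}\simeq\mathbf M_n$ induces an equivariant isomorphism of
the truncations. It also induces an equivariant isomorphism of the cotangent complexes which
commutes with their maps to $\tau^{\ge-1}\mathbb L$. By Proposition \ref{prop:sot}, the
obstruction theory on the quiver side is \eqref{three}. By Theorem \ref{thm:serre}, the two
symmetric forms agree up to a nonzero constant, for any normalization of either of them.

Finally, an element $t\in(\C^*)^4$ commutes with $\mathbb T$ and rescales the form by
$t_1t_2t_3t_4$. Composing $\Phi$ with a suitable $t$ makes the constant equal to $1$.
\end{proof}

It is proved in \cite{AKL} that $M_Q(\vec r,n)$ is connected and that \eqref{three} has a
$\mathbb T$-equivariant orientation. The Oh--Thomas classes for this orientation define the
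gauge origami partition function, which agrees with Nekrasov's sum over tuples of partitions by
\cite[Theorem 1.1]{AKL}. On the side of sheaves, the existence of an orientation was left as an
expectation. The Oh--Thomas classes depend only on the oriented symmetric obstruction theory
\cite{OT}, so we obtain the following.

\begin{corollary}
The scheme $M_X(\vec r,n)$ is connected and has a $\mathbb T$-equivariant orientation. For this
orientation, its virtual cycle and its virtual structure sheaf correspond to those of
$M_Q(\vec r,n)$. The cohomological and K-theoretic gauge origami partition functions are thus
generating functions of Oh--Thomas invariants of framed sheaves on $(\PP^1)^4$.
\end{corollary}

\section{Other configurations of branes}\label{sec4}

For $d=2$, Theorem \ref{thm:main} is the classical ADHM description of framed sheaves on
$\PP^1\times\PP^1$. We record two further specializations.

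\subsection{Case 1: three planes in a threefold}

Let $d=3$ and $r_{123}=0$. No two planes have disjoint labels, and \eqref{adhm} are the critical
equations of
\[
\mathcal W=\tr\big(B_1[B_2,B_3]+B_3I_{12}J_{12}-B_2I_{13}J_{13}+B_1I_{23}J_{23}\big).
\]
This is the quiver with potential of \cite{RSYZ}. Theorem \ref{thm:main} and Lemma
\ref{lem:sheaves} identify the moduli scheme of framed pure two-dimensional sheaves on
$(\PP^1)^3$ with the critical locus of $\mathcal W$ on the smooth variety $\mathcal A$. For a
description of the same quiver by perverse coherent extensions, see \cite{BR}.

\subsection{Case 2: branes of higher dimension}

Suppose that $r_A=0$ whenever $|A|=2$. Then there are no maps $J_A$, and the $B_a$ commute. A
stable representation is a quotient of length $n$ of $\bigoplus_AW_A\otimes\cO_{S_A}$, supported
in $\C^d$. The monad is the shifted cone of the induced map of Koszul resolutions, so it is
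quasi-isomorphic to the kernel of the quotient map. Theorem \ref{thm:main} then says that every
framed sheaf is such a kernel, and that the moduli scheme of framed sheaves is a Quot scheme.

When only $A=[d]$ occurs, this is the analogue on $(\PP^1)^d$ of the theorem of Cazzaniga and
Ricolfi \cite{CR} for $\PP^d$, $d\ge3$. When $d=4$ and only hyperplanes occur, the Quot scheme is
the moduli space of tetrahedron instantons \cite{PYZ,FM}.

For $d=4$ one may also combine planes, hyperplanes and the whole space. Proposition
\ref{prop:sot} and Theorems \ref{thm:main} and \ref{thm:serre} hold for every $\vec r$. They
present the moduli scheme of framed sheaves of each such mixed configuration, together with its
symmetric obstruction theory, as the zero locus of the isotropic section $x^2$ on $\mathcal A$.

\end{document}
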